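\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Q{\mathbb Q}

\title{\large\bf Algebraic geodesics on surfaces of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In 1892 Tannery found a quartic surface of revolution all of whose geodesics are algebraic curves. His example raises the question: {\it Which surfaces of revolution in $\R^3$ have this property?}

We give the complete list. It consists of the planes, the spheres, the cones whose half--angle has a rational sine, Tannery's surface, and a non--compact real form of Tannery's surface. In particular the sphere is the only closed example without singular points. For the other algebraic surfaces of revolution, under one condition at infinity, we bound the number of Clairaut constants of algebraic geodesics in terms of the degree alone. We also construct smooth algebraic Zoll spheres of non--constant curvature in $\R^4$.

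\medskip
\noindent{\bf Key words and phrases:} algebraic geodesics, Tannery's pear, Zoll surfaces, logarithmic differentials, Abelian integrals.
\end{abstract}

\section{Introduction and main results}\label{s1}

Darboux \cite{Da} determined the condition for the geodesics of a surface of revolution to close up. Tannery \cite{Ta} showed that the quartic
\[
8(X^2+Y^2)=z^2-z^4
\]
satisfies this condition, and that its geodesics are moreover algebraic curves. Each half of this surface is called {\it Tannery's pear}, and has a conical point. Zoll \cite{Zo} later found smooth non--round surfaces with closed geodesics, whose meridians are given by quadratures. See \cite[Chapter 4]{Be} for this theory, and \cite{LM} for surfaces without symmetry. We study the algebraic side of Tannery's example.

\medskip
\noindent{\bf Problem.} {\it Determine all surfaces of revolution in $\R^3$ whose geodesics are algebraic. How many algebraic geodesics can the other ones have?}
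\medskip

The meridians are geodesics, so we may start from an algebraic meridian. Let $f\in\R[\rho,z]$ be irreducible of degree $d$, with infinitely many real zeros, and not a multiple of $\rho$. We denote by $S$ the surface
\[
(X,Y,z)=(\rho\cos\theta,\rho\sin\theta,z),\qquad f(\rho,z)=0.
\]
We make no assumption on its singularities. By a {\it geodesic} we mean a unit speed geodesic arc lying over regular points of $f=0$ with $\rho\ne0$. It is {\it algebraic} if it is contained in an algebraic curve. Along a geodesic the {\it Clairaut constant} $c=\rho^2\dot\theta$ does not change. The meridians have $c=0$.

Our first result answers the first part of the problem.

\begin{theorem}\label{t1}
The following statements are equivalent.
\begin{itemize}
\item[$(a)$] All geodesics of $S$ are algebraic.
\item[$(b)$] The algebraic geodesics of $S$ have uncountably many Clairaut constants.
\item[$(c)$] $S$ is a plane, a sphere, a circular cone whose half--angle has a rational sine, or is similar to one of the two quartics
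\begin{equation}\label{eq}
8(X^2+Y^2)=z^2-z^4,\qquad 8(X^2+Y^2)=z^2+z^4.
\end{equation}
\end{itemize}
\end{theorem}

Among these surfaces only the spheres and the first quartic are bounded, and each half of that quartic has a conical point. This gives the next statement.

\begin{corollary}\label{c1}
A closed connected regular real analytic surface of revolution in $\R^3$ all of whose geodesics are algebraic is a round sphere.
\end{corollary}

We know of no earlier classification of this kind. The closest results concern abstract metrics. Matveev and Shevchishin \cite{MS} and Valent \cite{Va} constructed rotationally symmetric metrics on the sphere with additional first integrals polynomial in the momenta. Sums of inverse square roots like those in Proposition \ref{p1} below already occur in Valent's families. The shortness of our list comes from the Euclidean embedding.

We turn to the second part of the problem. An {\it imaginary parabolic branch} is a complex branch of $f=0$ along which $\rho\to\infty$ and $z/\rho^2$ tends to a non--zero purely imaginary number. There is no such branch if the monomial $z^d$ occurs in $f$. This is the case, for instance, when the meridian has no real point at infinity.

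\begin{theorem}\label{t2}
For each $d$ there is a number $B(d)$ with the following property. If $S$ is not one of the surfaces of Theorem \ref{t1}$(c)$ and has no imaginary parabolic branch, then its algebraic geodesics have at most $B(d)$ different Clairaut constants.
\end{theorem}

For algebraic geodesics on ellipsoids see Fedorov \cite{Fe}. Masser and Zannier \cite{MZ} proved finiteness theorems for the elementarily integrable members of a family of differentials defined over $\overline\Q$. We do not use those arithmetic results. Our bound allows arbitrary real coefficients and is uniform in them. The idea of obtaining uniformity from the zeros of Abelian integrals goes back to Varchenko \cite{Var} and Khovanskii \cite{Kh}.

If we only ask the geodesics to be closed, then one more dimension suffices for smooth algebraic examples. A {\it Zoll surface} is one whose geodesics are all simple, closed and of the same length. A {\it Nash map} is a real analytic map whose components are algebraic functions.

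\begin{theorem}\label{t3}
There are Nash embeddings of the two--sphere in $\R^4$ whose images are Zoll surfaces of non--constant curvature.
\end{theorem}

We point out what is not proved here. We do not decide whether a smooth non--round algebraic Zoll surface exists in $\R^3$, and we do not treat surfaces without rotational symmetry. We give no explicit value of $B(d)$, and we do not know whether the condition on branches in Theorem \ref{t2} can be removed.

In Section \ref{s2} we attach a meromorphic differential to each Clairaut constant and study its poles and periods. Section \ref{s3} contains the proofs of the theorems. The appendix gives the proof of Proposition \ref{p2}.

\section{The Clairaut differential}\label{s2}

If $\rho$ is constant on $f=0$, then $S$ is a cylinder. Its algebraic geodesics are the lines and the circles, so Theorems \ref{t1} and \ref{t2} hold for it. From now on $\rho$ is not constant, and a prime denotes $d/d\rho$.

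Let $\sigma=\sqrt{1+z'^2}$, so that $\pm\sigma\,d\rho$ is the element of arc of the meridian. Let $\Gamma$ be the compact Riemann surface with function field $K=\C(\rho,z,\sigma)$. The field $\R(\rho,z,\sigma)$ consists of real functions on an arc of the meridian, so it defines a real structure on $\Gamma$. Set
\[
x=\rho^{-2},\qquad \alpha=\frac{\sigma\,d\rho}{\rho^2}.
\]
Let $\Lambda\subset\C$ consist of $0$ and of the numbers $\rho^{-2}$, where $\rho\neq0$ is either a root of the leading coefficient of $f$ with respect to $z$, or the first coordinate of a common complex zero of $f$ and $f_z(f_\rho^2+f_z^2)$. By B\'ezout's theorem $\Lambda$ has at most $3d^2$ elements. It contains the finite critical values of $x:\Gamma\to\mathbb P^1$ and the finite values of $x$ at the poles of $\alpha$.

For $\xi\in\C\setminus\Lambda$ the function $\xi-x$ has simple zeros, and poles of even order. Hence
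\[
\Gamma_\xi:\quad y^2=\xi-x
\]
is a connected double cover of $\Gamma$, branched exactly where $x=\xi$. On it we consider
\[
\omega_\xi=\frac{\alpha}{y},\qquad \eta_\xi=\frac{\alpha}{y^3}=-2\,\frac{\partial\omega_\xi}{\partial\xi}.
\]

Take a geodesic with $c\ne0$ and $\xi=c^{-2}\notin\Lambda$. It is not a parallel, because a geodesic parallel has $f_z=0$ and $c=\pm\rho$. So $\rho$ is a parameter on a subarc. There the equations $\sigma^2\dot\rho^2+\rho^2\dot\theta^2=1$ and $\rho^2\dot\theta=c$ give Clairaut's formula
\begin{equation}\label{ecl}
d\theta=\pm\frac{c\,\sigma\,d\rho}{\rho\sqrt{\rho^2-c^2}}=\omega_\xi,
\end{equation}
for a suitable sign of $y$. We call $\xi\in(0,\infty)\setminus\Lambda$ {\it special} if $\xi=c^{-2}$ for some algebraic geodesic.

\begin{lemma}\label{l1}
Let $\xi=c^{-2}$ be special. Then the following hold.
\begin{itemize}
\item[$(a)$] The poles of $\omega_\xi$ are simple and its periods belong to $2\pi\Q$.
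\item[$(b)$] At a zero of $\rho$ of order $e$, the form $\alpha$ has a pole of order at most $e+1$.
\item[$(c)$] Any other pole of $\alpha$ gives an imaginary parabolic branch, and the limit $\lambda$ of $z/\rho^2$ there satisfies $\lambda c\in i\Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Along the geodesic the function $e^{i\theta}=(X+iY)/\rho$ is algebraic over the function field of $\Gamma_\xi$. Let $N$ be its degree and $\Phi$ its norm. By \eqref{ecl} all its conjugates have logarithmic differential $i\omega_\xi$. So $d\Phi/\Phi=iN\omega_\xi$, which proves $(a)$.

Over a zero of $\rho$ of order $e$ the cover is unbranched and $y$ has a pole of order $e$. Thus $(b)$ follows from $(a)$.

Let $P$ be a pole of $\alpha$ with $\rho(P)\ne0$. Since $x(P)\in\Lambda$, the function $y$ is finite and non--zero over $P$, and the pole is simple by $(a)$. If $\rho(P)$ were finite, the identity $dz^2=(\sigma d\rho)^2-d\rho^2$ would give the exact form $dz$ a simple pole, which is impossible. So $\rho$ has a pole at $P$, say of order $e$. From $\alpha=(\sigma/\rho)\,d\rho/\rho$ we see that $\sigma/\rho$ has a finite limit $\mu\ne0$ at $P$. Then $z/\rho^2\to\lambda=\pm\mu/2$. The residues of $\omega_\xi$ over $P$ are $\pm e\mu c$, and they belong to $i\Q$ by $(a)$.
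\end{proof}

We say that $\alpha$ is {\it tame} if it satisfies the conclusion of Lemma \ref{l1}$(b)$ and has no other poles. In this case $\omega_\xi$ has at most simple poles, all of them at poles of $y$. So $\eta_\xi$ has poles only where $y=0$. At such a point $y$ is a local coordinate and $\eta_\xi=\psi(y^2)\,dy/y^2$ with $\psi$ holomorphic. Therefore $\eta_\xi$ has at most double poles and no residues, and it defines a class in $H^1(\Gamma_\xi,\C)$.

\begin{proposition}\label{p1}
Assume that $\alpha$ is tame and that $\eta_\xi$ is exact for infinitely many $\xi\notin\Lambda$. Then
\begin{equation}\label{es}
\sigma=r_0+\sum_{k=1}^m\frac{r_k}{w_k},\qquad w_k\in K,\quad w_k^2=1-a_k\rho^2,
\end{equation}
where $m\ge0$, $r_0\in\C$, the $a_k\in\C\setminus\{0\}$ are distinct, and $r_k\in\C\setminus\{0\}$ for $k\ge1$.
\end{proposition}

\begin{proof}
Let $L\subset K$ be the finite dimensional space of functions whose polar divisor is at most that of $1/\rho$. Suppose that $\eta_\xi$ is exact. It is odd under $y\mapsto-y$, so it has a primitive $F/y$ with $F\in K$. This primitive has at most simple poles where $y=0$ and no other poles. Hence $F\in L$. The equality $d(F/y)=\eta_\xi$ reads
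\begin{equation}\label{em}
M_\xi F=\alpha,\qquad\mbox{where}\quad M_\xi F=(\xi-x)\,dF+\tfrac12F\,dx.
\end{equation}
If $M_aG=0$ and $G\ne0$, then $G^2=\kappa(x-a)$ for a constant $\kappa\ne0$. So $M_\xi$ is injective for $\xi\notin\Lambda$. Now \eqref{em} is a finite linear system whose coefficients are affine in $\xi$, and it is solvable for infinitely many $\xi$. Consequently it has a solution $F(\xi)$ which is a rational function of $\xi$ with values in $L$. We determine its partial fractions.

Let $F(\xi)=G(\xi-a)^{-j}+G^*(\xi-a)^{1-j}+\ldots$ be the expansion at a pole, with $G\ne0$. Then $M_aG=0$, so $G^2=\kappa(x-a)$. If $j\ge2$, the next coefficient in \eqref{em} gives
\[
0=M_aG^*+dG=-\frac{G^3}{\kappa}\,d\!\left(\frac{G^*}{G}\right)+dG.
\]
Thus $G^*=-\kappa/(2G)+\mbox{const}\cdot G$. This function has poles where $x=a$, contrary to $G^*\in L$. So $j=1$.

Next suppose that $F(\xi)=G\xi^j+G^*\xi^{j-1}+\ldots$ at $\xi=\infty$, with $G\ne0$ and $j\ge0$. The coefficient of $\xi^{j+1}$ in \eqref{em} shows that $G$ is constant. The coefficient of $\xi^j$ shows that $dG^*+\frac12G\,dx$ equals $0$ or $\alpha$. At a zero of $\rho$ of order $e$, the forms $dG^*$ and $\alpha$ have poles of order at most $e+1$, while $dx$ has a pole of order $2e+1$. This is a contradiction.

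We conclude that $F(\xi)=\sum_kG_k/(\xi-a_k)$ with distinct $a_k$, where $G_k=-r_kw_k/\rho$ and $w_k^2=1-a_k\rho^2$. Letting $\xi\to\infty$ in \eqref{em} we obtain
\begin{equation}\label{ea}
\alpha=-\sum_kr_k\,d\!\left(\frac{w_k}{\rho}\right)=\sum_k\frac{r_k}{w_k}\,\frac{d\rho}{\rho^2}.
\end{equation}
A term with $a_k=0$, if present, gives the constant $r_0$ in \eqref{es}.
\end{proof}

For Theorem \ref{t2} we need to obtain exactness from a much weaker assumption. The proof of the next result is in the appendix.

\begin{proposition}\label{p2}
Assume that $\alpha$ is tame, and that all periods of $\omega_\xi$ are real for every $\xi$ in an open interval $I\subset\R\setminus\Lambda$. Then $\eta_\xi$ is exact for $\xi\in I$.
\end{proposition}

\section{Proofs of the main results}\label{s3}

We first decide which of the functions \eqref{es} come from an algebraic meridian.

\begin{proposition}\label{p3}
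If $\sigma$ has the form \eqref{es}, then $S$ is a plane, a circular cone, a sphere, or is similar to one of the quartics \eqref{eq}.
\end{proposition}

\begin{proof}
If $m=0$ then $z'$ is constant, and $S$ is a plane or a cone. Assume that $m\ge1$. Put $K_0=\C(\rho,w_1,\ldots,w_m)$ and $w_J=\prod_{k\in J}w_k$ for $J\subset\{1,\ldots,m\}$. The polynomials $w_J^2$ are square free. So $K_0/\C(\rho)$ is a Galois extension whose group consists of all changes of sign of the $w_k$, and the $w_J$ form a basis. Averaging against the characters of this group gives the following fact.

\begin{itemize}
\item[$(*)$] If an element of $K_0$ has no pole where $\rho$ is finite, it equals $\sum_Jp_J(\rho)w_J$ with polynomials $p_J$. If it is also $O(|\rho|^j)$ at all points over $\rho=\infty$, then $\deg p_J+|J|\le j$ whenever $p_J\ne0$.
\end{itemize}

The forms $d\rho/w_k$ are holomorphic where $\rho$ is finite. Since $dz^2=(\sigma d\rho)^2-d\rho^2$, the function $z$ has no pole there. Moreover $z\in K_0(z')$. Indeed, the normalized trace of $z$ to this field has the same derivative as $z$. We put $H=z'^2=\sigma^2-1\in K_0$.

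If $z\notin K_0$, then $K_0(z')/K_0$ is quadratic, and its involution sends $z'$ to $-z'$. It therefore sends $z$ to $2z_0-z$ for some $z_0\in\C$. In this case we write
\[
R=(z-z_0)^2\in K_0,\qquad\mbox{so that}\quad R'^2=4RH.
\]

Choose $\kappa_k$ with $\kappa_k^2=-a_k$. The points over $\rho=\infty$ correspond to the vectors $\varepsilon\in\{\pm1\}^m$, with $w_k=\varepsilon_k\kappa_k\rho+O(\rho^{-1})$. At such a point
\[
\sigma=r_0+\frac{b_\varepsilon}{\rho}+O(\rho^{-3}),\qquad b_\varepsilon=\sum_{k=1}^m\frac{\varepsilon_kr_k}{\kappa_k}.
\]
Not all the $b_\varepsilon$ vanish. If $r_0^2\ne1$, the coefficient of $1/\rho$ in $z'$ is $\pm r_0b_\varepsilon/\sqrt{r_0^2-1}$. It must be zero, because $dz$ has no residue. Hence $r_0\in\{0,1,-1\}$. Replacing $\sigma$ by $-\sigma$ if necessary, we have two cases.

\medskip
\noindent{\it Case} 1. $r_0=0$. Then $z=\pm i\rho+O(1)$ at every point over $\rho=\infty$.

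Suppose first that $z\in K_0$. By $(*)$ we have $z=z_0+\beta\rho+\sum_k\beta_kw_k$ with constant coefficients. So
\[
1+\Big(\beta-\sum_k\frac{\beta_ka_k\rho}{w_k}\Big)^2=\Big(\sum_k\frac{r_k}{w_k}\Big)^2.
\]
If $m\ge2$, the component along $w_1w_2$ gives $\beta_1\beta_2a_1a_2\rho^2=r_1r_2$, which is impossible. So $m=1$, and the two components give
\[
\beta\beta_1=0,\qquad (1+\beta^2)(1-a_1\rho^2)+\beta_1^2a_1^2\rho^2=r_1^2.
\]
Since $r_1\ne0$ we get $\beta_1\ne0$, $\beta=0$ and $\beta_1^2=1/a_1$. That is, $(z-z_0)^2+\rho^2=1/a_1$.

Suppose now that $z\notin K_0$. The function $U=(z-z_0)/z'\in K_0$ satisfies $U'+H'U/(2H)=1$. It is the only solution in $K_0$, because the solutions of the homogeneous equation are the constant multiples of $1/z'\notin K_0$. The two automorphisms
\[
(\rho,w_1,\ldots,w_m)\mapsto(-\rho,w_1,\ldots,w_m),\qquad (\rho,w_1,\ldots,w_m)\mapsto(\rho,-w_1,\ldots,-w_m)
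\]
fix $H$. By uniqueness they send $U$ to $-U$ and to $U$ respectively, so both fix $R=U^2H$. On the other hand $R+\rho^2=O(|\rho|)$. By $(*)$ it is a linear combination of $1,\rho,w_1,\ldots,w_m$, and by invariance it is a constant. This constant is not zero, as $z\notin K_0$.

In both situations $f$ is proportional to an irreducible polynomial $(z-z_0)^2+\rho^2-\mbox{const}$. Since $f$ is real and has infinitely many real zeros, $S$ is a sphere.

\medskip
\noindent{\it Case} 2. $r_0=1$. Write $\sigma=1+\tau$, so that $H=\tau(\tau+2)=2b_\varepsilon/\rho+O(\rho^{-2})$. Then $z=O(|\rho|^{1/2})$. If $z$ belonged to $K_0$ it would be constant by $(*)$, and so would $\sigma$. Hence $z\notin K_0$. Integrating $z'=\sqrt H$ we find $R=8b_\varepsilon\rho+o(|\rho|)$ at every point over $\rho=\infty$. The function $-8\sum_kr_kw_k/a_k$ has the same behaviour. By $(*)$ there is a constant $\beta$ such that
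\[
R=\beta-8\sum_{k=1}^m\frac{r_kw_k}{a_k}.
\]
It follows that $R'=8\rho\tau$, and $R'^2=4RH$ becomes
\begin{equation}\label{er}
16\rho^2\tau=R\,(\tau+2).
\end{equation}
If $m\ge2$, the component of \eqref{er} along $w_1w_2$ gives
\[
0=\frac{w_1^2}{a_1}+\frac{w_2^2}{a_2}=\frac1{a_1}+\frac1{a_2}-2\rho^2,
\]
which is false. So $m=1$, and we drop the index. The component of \eqref{er} along $w$ gives $\beta=16/a$, and the component along $1$ gives $\beta=4r^2/a$. Thus $r=\pm2$. Changing the sign of $w$ we may take $r=2$. Then
\begin{equation}\label{ep}
\sigma=1+\frac2w,\qquad (z-z_0)^2=\frac{16(1-w)}{a},\qquad 8\rho^2=(z-z_0)^2-\frac a{32}(z-z_0)^4.
\end{equation}
The last equation is irreducible, so it is proportional to $f=0$. Hence $a$ and $z_0$ are real. A translation and a homothety reduce it to \eqref{eq}.
\end{proof}

The uniform bound will rest on the following result. It combines the theorem of Comte, Lion and Rolin \cite{CLR} on volumes of subanalytic sets with the o--minimality of the structure $\R_{\rm an,exp}$, due to van den Dries and Miller \cite{DM}.

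\begin{theorem}\label{tc}
Let $A\subset\R^n\times\R$ be semialgebraic. Let $g_1,\ldots,g_l:A\times[0,1]\to\R$ be semialgebraic functions, integrable in the last variable. Then the number of connected components of
\[
\Big\{\xi\in\R;\ (p,\xi)\in A,\ \int_0^1g_j(p,\xi,t)\,dt=0\ \mbox{ for } j=1,\ldots,l\Big\}
\]
is bounded independently of $p\in\R^n$.
\end{theorem}

\subsection{Proof of Theorem \ref{t1}}

Clearly $(a)$ implies $(b)$.

\medskip
\noindent$(b)\Rightarrow(c)$. There are uncountably many special values. By Lemma \ref{l1}$(c)$, a pole of $\alpha$ with $\rho\ne0$ would confine them to a countable set. So $\alpha$ is tame.

Choose a special $\xi_0$ every neighbourhood of which contains uncountably many special values. Take finitely many loops which generate $H_1(\Gamma_{\xi_0},\mathbb Z)$ and avoid the zeros and poles of $y$. Their projections to $\Gamma$ lift to loops on $\Gamma_\xi$ for $\xi$ near $\xi_0$. The periods of $\omega_\xi$ along these loops are analytic in $\xi$. By Lemma \ref{l1}$(a)$ each of them takes some value in $2\pi\Q$ uncountably often, so it is constant. Differentiating, we see that $\eta_\xi$ is exact for $\xi$ near $\xi_0$.

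By Propositions \ref{p1} and \ref{p3} it only remains to consider a cone. There $\sigma=r_0$, where $1/|r_0|$ is the sine of the half--angle. By \eqref{ecl} the residues of $\omega_\xi$ over $\rho=0$ are $\pm ir_0$. So Lemma \ref{l1}$(a)$ gives $r_0\in\Q$ as soon as one special value exists.

\medskip
\noindent$(c)\Rightarrow(a)$. Meridians and parallels are algebraic. For each surface of the list, $\sigma$ has the form \eqref{es} with rational coefficients: it is $r_0$ for a plane or a cone, $1/w$ for a sphere, and $1+2/w$ for the quartics, by \eqref{ep}. Put $a_0=0$ and $w_0=1$. Take a geodesic which is neither a meridian nor a parallel. On a subarc we have $\xi>x\ge a_k$, since the $w_k$ are real there. The identity $y^2+(w_k/\rho)^2=\xi-a_k$, together with \eqref{ecl} and \eqref{ea}, gives
\begin{equation}\label{eg}
e^{i\theta}=\mbox{const}\cdot\prod_{k=0}^m\Big(y-\frac{iw_k}{\rho}\Big)^{r_k}.
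\end{equation}
So $X$, $Y$ and $z$ are algebraic functions of $\rho$ on this subarc. By analyticity the whole geodesic is algebraic. $\Box$

\subsection{Proof of Theorem \ref{t2}}

Since $\Lambda$ has at most $3d^2$ elements, it is enough to bound the number of special values. We may assume that there is one. Then $\alpha$ is tame by Lemma \ref{l1} and the hypothesis on branches.

For any real polynomial $f$ of degree at most $d$ and any $\xi>0$, let $Z_{f,\xi}\subset\C^4$ be the set of points $(\rho,z,\sigma,y)$ such that
\[
f=0,\qquad f_z^2\sigma^2=f_\rho^2+f_z^2,\qquad \rho^2y^2=\xi\rho^2-1,\qquad \rho\,\sigma y f_z\ne0.
\]
It is a smooth curve on which $\omega=\sigma\,d\rho/(\rho^2y)$ is holomorphic. Let $E_f$ be the set of those $\xi>0$ for which all periods of $\omega$ on $Z_{f,\xi}$ are real.

We claim that the number of connected components of $E_f$ is bounded in terms of $d$. The sets $Z_{f,\xi}$ form a semialgebraic family. By Hardt's theorem \cite{Ha}, the space of pairs $(f,\xi)$ is a finite union of semialgebraic sets $A$ over each of which the family is semialgebraically trivial. Fix $A$. In one fibre choose finitely many semialgebraic loops which generate the first homology, and carry them to the other fibres by the trivialization. The resulting loops are piecewise $C^1$ and of finite length, because they are continuous and semialgebraic. So the imaginary part of each corresponding period has the form $\int_0^1g_j(f,\xi,t)\,dt$, with $g_j$ semialgebraic and integrable in $t$. Theorem \ref{tc} proves the claim.

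We return to our surface. For $\xi\notin\Lambda$ the curve $Z_{f,\xi}$ is obtained by removing finitely many points either from $\Gamma_\xi$, or from two copies of $\Gamma_\xi$ exchanged by $\sigma\mapsto-\sigma$. On it $\omega=\pm\omega_\xi$. By Lemma \ref{l1}$(a)$ all special values belong to $E_f$.

Suppose that $E_f$ contains an interval. Then Propositions \ref{p2}, \ref{p1} and \ref{p3} show that $S$ is a cone or belongs to the list of Theorem \ref{t1}$(c)$. We saw above that a cone with a special value also belongs to that list. This contradicts the hypothesis. Hence all components of $E_f$ are points, and the claim bounds their number. $\Box$

\medskip
The next two examples illustrate the statement.

\begin{example}
The hyperboloid $X^2+Y^2-z^2=1$ satisfies the hypotheses of Theorem \ref{t2}. Its rulings are algebraic geodesics with $c=\pm1$. So a surface outside the list can have algebraic geodesics other than meridians and parallels.
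\end{example}

\begin{example}
The complex meridian $z=i\rho^2/2$ has $\sigma=w=\sqrt{1-\rho^2}$. It does not define a real surface in $\R^3$, but it defines a real metric for $\rho<1$. For $0<c<\rho<1$ formula \eqref{ecl} gives
\[
\pm\theta=\arccos\frac{c\,w}{\rho\sqrt{1-c^2}}+c\,\arcsin\frac{w}{\sqrt{1-c^2}}+\mbox{\rm const}.
\]
So $e^{i\theta}$ is algebraic in $\rho$ for every rational $c$. This shows why imaginary parabolic branches need a separate treatment.
\end{example}

\subsection{Proof of Theorem \ref{t3}}

Let $h_0\ne0$ be an odd real polynomial with $h_0(1)=0$, and put $h=\epsilon h_0$ with $\epsilon>0$ small. On the unit sphere $X^2+Y^2+u^2=1$ consider the metric
\[
g_h=\frac{(1+h(u))^2}{1-u^2}\,du^2+(1-u^2)\,d\theta^2=dX^2+dY^2+P(u)\,du^2,\qquad P=1+\frac{2h+h^2}{1-u^2}.
\]
For every smooth odd $h:[-1,1]\to(-1,1)$ with $h(1)=0$ this is a Zoll metric, see \cite{Zo} and \cite[Chapter 4]{Be}. Its curvature is $(1+h-uh')/(1+h)^3$, where now $h'=dh/du$. Comparing degrees we see that it is not constant.

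The function $P$ is a polynomial, and it is positive on $[-2,2]$ for small $\epsilon$. By the Fej\'er--Riesz theorem $P(2\cos\varphi)=|q(e^{i\varphi})|^2$, where $q$ is a real polynomial of degree at most $\deg P$, without zeros in the closed unit disc, and with $q(0)>0$. As $\epsilon\to0$, any limit of these polynomials has modulus one on the unit circle and no zeros inside it. Hence $q\to1$.

Put $u=2\cos\varphi$ with $0<\varphi<\pi$. For each integer $j\ge0$ the quotients $\cos((j+\frac12)\varphi)/\cos\frac\varphi2$ and $\sin((j+\frac12)\varphi)/\sin\frac\varphi2$ are polynomials in $u$. As in the classical proof of the Markov--Luk\'acs theorem, we get real polynomials $A_1,A_2$ with
\[
e^{i\varphi/2}q(e^{i\varphi})=\sqrt{2+u}\,A_1(u)+i\sqrt{2-u}\,A_2(u).
\]
This function of $u$ has a primitive
\[
W(u)=(2+u)^{3/2}B_1(u)+i(2-u)^{3/2}B_2(u)
\]
with real polynomials $B_1,B_2$. It is algebraic and analytic on $(-2,2)$, and $|dW/du|^2=P$. For $|u|\le1$ we have $\cos\frac\varphi2\ge\frac12$. So the real part of $dW/du$ is positive there when $\epsilon$ is small. Therefore $(X,Y,u)\mapsto(X,Y,W(u))$ is a Nash embedding of the sphere in $\R^2\times\C=\R^4$, and it induces $g_h$. $\Box$

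\section{Appendix}\label{s4}

\subsection{Proof of Proposition \ref{p2}}

The curves $\Gamma_\xi$ form a smooth projective family over $\C\setminus\Lambda$. The classes $[\eta_\xi]$ form a single--valued holomorphic section of its flat cohomology bundle. Fix $\xi_0\in I$, and identify the cohomology groups of the $\Gamma_\xi$, $\xi\in I$, by transport along $I$. The periods of $\eta_\xi$ are obtained by differentiating those of $\omega_\xi$, so they are real for $\xi\in I$. Let
\[
V\subset H^1(\Gamma_{\xi_0},\R)
\]
be the span of the classes $[\eta_\xi]$, $\xi\in I$. We must prove that $V=0$.

\medskip
\noindent{\it Step} 1. {\it $V$ is isotropic for the intersection form $\langle\cdot,\cdot\rangle$.} For real $\xi$, both $\Gamma_\xi$ and $\eta_\xi$ are defined over $\R$. Let $\iota$ be the complex conjugation of $\Gamma_\xi$. For every cycle $\gamma$ we have
\[
\int_{\iota\gamma}\eta_\xi=\overline{\int_\gamma\eta_\xi}=\int_\gamma\eta_\xi,\qquad \xi\in I.
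\]
The action of $\iota$ on cohomology is constant along $I$, so it fixes $V$ pointwise. Since $\iota$ reverses the orientation, $\langle v,\tilde v\rangle=-\langle v,\tilde v\rangle$ for all $v,\tilde v\in V$.

\medskip
\noindent{\it Step} 2. {\it $V$ is invariant under monodromy.} By the identity theorem, the section $[\eta_\xi]$ stays in the flat continuation of $V\otimes\C$ along any path. After a loop with monodromy $T$ the section returns to itself. Hence $V\subset TV$, and so $V=TV$.

\medskip
\noindent{\it Step} 3. {\it The monodromy fixes $V$ pointwise.} Let $T$ be the monodromy of a simple loop around one point $a\in\Lambda$. Near a critical point of $x$ over $a$ we can write $x-a=t^e$, and the family has the equation $y^2+t^e=\xi-a$. This is a singularity of type $A_{e-1}$, and the fibre over $a$ has no other kind of singularity.

We identify homology with cohomology by Poincar\'e duality. By Picard--Lefschetz theory \cite[Chapter 2]{AGV} we have
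\[
T=T_l\circ\cdots\circ T_1,\qquad T_jv=v+s\langle v,\delta_j\rangle\delta_j,
\]
where $s=\pm1$ is a fixed sign. The vanishing cycles $\delta_j$ form disjoint chains, one for each singular point. Two of them have intersection number $\pm1$ if they are neighbours in a chain, and $0$ otherwise.

Given $v\in V$, put $n_j=\langle T_{j-1}\cdots T_1v,\delta_j\rangle$. Then
\[
Tv=v+s\sum_jn_j\delta_j,\qquad n_j=\langle v,\delta_j\rangle+s\sum_{k<j}n_k\langle\delta_k,\delta_j\rangle.
\]
It follows that
\[
s\langle v,Tv\rangle=\sum_jn_j^2-s\sum_{k<j}n_kn_j\langle\delta_k,\delta_j\rangle.
\]
After changing the signs of some of the $n_j$, the right hand side is a sum, over the chains, of forms $\sum n_j^2-\sum n_jn_{j+1}$. These forms are positive definite. The left hand side vanishes by Steps 1 and 2. So all $n_j$ are zero and $Tv=v$. Such loops generate the fundamental group of $\C\setminus\Lambda$.

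\medskip
\noindent{\it Step} 4. {\it $V=0$.} Deligne's theorem \cite[Th\'eor\`eme 4.1.1]{De} says that a monodromy invariant class on a fibre of a smooth projective family is the restriction of a class on any smooth compactification of the total space. Our total space has function field $K(y)$, because $\xi=x+y^2$. So it is birational to $\Gamma\times\mathbb P^1$, and the first cohomology of a smooth compactification comes from $\Gamma$. By Step 3 every class in $V$ is therefore pulled back from $\Gamma$, and is even under $y\mapsto-y$. But the classes $[\eta_\xi]$ are odd. Hence $V=0$. $\Box$

\end{document}
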